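# The Brownian traveller on asymptotically flat strips: sharp decay laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolb and Krejčiřík proved that a Hardy inequality gives the Dirichlet heat semigroup of a geodesic strip the polynomial decay rate 3/4, provided the Gauss curvature has compact support. They asked what happens without compact support. We determine the logarithmic asymptotics of the semigroup for every asymptotically flat strip that satisfies a Hardy inequality and is non-positively curved near infinity. No rate of decay and no smoothness of the curvature are assumed. We also find the necessary and sufficient condition for decay of exact order $t^{-3/4}$ in this class. For short-range and inverse-square curvature of either sign, we obtain the exact leading term.

## 1. Introduction and results

Let $I=(-a,a)$ and $\Omega=\mathbb R\times I$, with points $z=(s,y)$. In Fermi coordinates, the $a$-neighbourhood of a geodesic in a surface of Gauss curvature $K$ has the metric $f^2ds^2+dy^2$, where
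$$f_{yy}+Kf=0,\qquad f(s,0)=1,\qquad f_y(s,0)=0 .$$
Throughout we assume
$$K\in L^\infty(\Omega),\qquad \operatorname{ess\,inf}f>0,\qquad \bar K(s):=\|K(s,\cdot)\|_\infty\to0\quad(|s|\to\infty).$$
The second condition is automatic if $K\le0$ or $\|K\|_\infty a^2<1/2$.

Let $H_K$ be the Dirichlet Laplacian in $L^2(\Omega,f\,dz)$. Put $E=\pi^2/(4a^2)$, $A=H_K-E$, $w=e^{s^2/4}$, and
$$N(t)=\|e^{-tA}\|_{L^2(wf\,dz)\to L^2(f\,dz)},\qquad \Gamma_K=\liminf_{t\to\infty}\frac{-\log N(t)}{\log t}.$$
This is the decay rate of [KK]. Let $p_t$ be the kernel of $e^{-tA}$. The killed Brownian particle started at $z$ lies in $B$ at time $t$ with probability $e^{-Et}\int_Bp_t(z,z')f(z')\,dz'$.

The Hardy hypothesis of [KK] is:

**(H)** $A\ge\rho$ in the form sense, for some measurable function $\rho>0$.

It holds whenever $K\le0$ and $K\not\equiv0$ (Lemma 1).

### Previous results

Kolb and Krejčiřík [KK] proved that $\Gamma_K=3/4$ if $K$ has compact support, $\|K\|_\infty a^2<1/2$, and (H) holds. Their upper bounds are $O(t^{-3/4+\delta})$ for $N(t)$ and $O(t^{-3/2+\delta}e^{-Et})$ for the probability of a bounded set. They expected the same rate for rapidly decaying $K$, and asked whether $\Gamma_K$ can exceed $3/4$ for slowly decaying $K$.

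Grillo, Kovařík and Pinchover [GKP] removed the loss $\delta$ for locally twisted tubes. They also proved two-sided on-diagonal kernel bounds of order $t^{-3/2}$ for subcritical operators in tubes, with sufficiently smooth coefficients, that are unperturbed outside a compact set. Christiansen and Datchev [CD] obtained threshold asymptotics for waves when the ends are exactly cylindrical.

More is known for Euclidean Schrödinger operators. Ishige and Mukai [IM] found asymptotic profiles for radial inverse-square potentials. Positive potentials of size $|x|^{-\alpha}$, $\alpha<2$, were studied by Yafaev [Y] and Nakamura [N]. Chen and Wang [CW] proved two-sided bounds for them of the form $\exp(-ct^{(2-\alpha)/(2+\alpha)})$, with different constants on the two sides.

These results do not cover strips with non-compactly supported curvature. There the variables do not separate, and the principal coefficients are perturbed out to infinity. To my knowledge, the problem of [KK] has remained open.

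### New results

Define
$$J(y)=a^{-1/2}\cos\frac{\pi y}{2a},\qquad q(s)=-\frac12\int_IKJ^2f\,dy,\qquad \kappa(s)=\int_I|K|J\,dy .$$
The first two theorems assume:

**(N)** $K\le0$ for $|s|\ge b$, for some $b\ge0$.

For $\lambda\ge0$, let $g_{\pm,\lambda}$ solve
$$g''=(q(\pm r)-\lambda)g\quad(r\ge b),\qquad g(b)=0,\quad g'(b)=1 .$$
For $\lambda>0$ this solution oscillates. Let $G_\pm(\lambda)$ be its maximum between $b$ and its next zero. Put
$$S(\lambda)=\min_\pm\log\big(\lambda^{-1/4}G_\pm(\lambda)\big),\qquad \Phi(t)=\inf_{0<\lambda\le1}\big(\lambda t+S(\lambda)\big).$$

**Theorem A (general decay law).** *Assume (H) and (N). As $t\to\infty$,*
$$-\log N(t)\sim\Phi(t),\qquad -\log p_t(z,z')\sim2\Phi(t/2),$$
*the latter locally uniformly in $z,z'\in\Omega$. Moreover:*

*(i) The decay rate is*
$$\Gamma_K=\frac14+\frac12\min_\pm\ \liminf_{r\to\infty}\frac{\log g_{\pm,0}(r)}{\log r}.$$
*In particular, if $r^2q(\pm r)\to k_\pm\in[0,\infty]$ and $k=\min k_\pm$, then $\Gamma_K=\frac12+\frac14\sqrt{1+4k}$.*

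*(ii) If $q(\pm r)\sim k_\pm r^{-\alpha}$ with $0<\alpha<2$ and $k=\min k_\pm>0$, then*
$$-\log N(t)\sim\frac{2+\alpha}{2-\alpha}\left(\frac{\sqrt\pi\,\Gamma(\frac1\alpha+\frac12)}{2\,\Gamma(\frac1\alpha)}\right)^{\frac{2\alpha}{2+\alpha}}k^{\frac2{2+\alpha}}\;t^{\frac{2-\alpha}{2+\alpha}} .$$

For example, the ruled strip $(s,y\cos\vartheta(s),y\sin\vartheta(s))$ has $f=(1+\vartheta'^2y^2)^{1/2}$ and $K=-\vartheta'^2/f^4$. The choice $\vartheta'^2=2k(1+s^2)^{-\alpha/2}$ gives $q\sim k|s|^{-\alpha}$. Thus every $\Gamma_K\in[3/4,\infty]$ occurs for a smooth negatively curved strip embedded in $\mathbb R^3$. For $\alpha=1$ we get $-\log N(t)\sim3(\pi k/4)^{2/3}t^{1/3}$.

**Theorem B (exact range of the $t^{-3/4}$ law).** *Assume (H) and (N). If $\int_b^\infty rq(\pm r)\,dr<\infty$ for at least one sign, then $N(t)\asymp t^{-3/4}$ for $t\ge1$. Otherwise $N(t)=o(t^{-3/4})$.*

The third theorem replaces the sign condition by the following hypothesis.

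**(R)** For each sign there is a positive $g_\pm\in W^{2,1}_{\rm loc}$, defined for large $r$, such that
$$\frac{rg_\pm'}{g_\pm}\to\beta_\pm\in\Big(\frac12,\infty\Big),\qquad \int^\infty r\Big(\Big|q(\pm r)-\frac{g_\pm''}{g_\pm}\Big|+\kappa(\pm r)^2\Big)dr<\infty .$$

Put
$$F_\beta(x)=\frac{x_+^\beta e^{-x^2/4}}{4^\beta\Gamma(\beta+\frac12)},\qquad \Pi_\pm(t,z)=\frac{F_{\beta_\pm}(\pm s/\sqrt t)\,J(y)}{\sqrt t\,g_\pm(\sqrt t)} .$$
Direct integration shows that $\|\Pi_\pm(t)\|_{L^2(f\,dz)}\sim d_\pm(t)$, where
$$d_\pm(t)^{-2}=2^{3\beta_\pm+1/2}\,\Gamma(\beta_\pm+\tfrac12)\,\sqrt t\,g_\pm(\sqrt t)^2 .$$

**Theorem C (exact asymptotics).** *Assume (H) and (R). There are positive solutions $\varphi_\pm$ of $A\varphi=0$, vanishing on $\partial\Omega$, such that, uniformly in $y$ as $r\to\infty$,*
$$\frac{\varphi_\pm(\pm r,y)}{g_\pm(r)J(y)}\to1,\qquad\frac{\varphi_\pm(\mp r,y)}{g_\mp(r)J(y)}\to0 .$$
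*Uniformly for $\psi$ in the unit ball of $L^2(wf\,dz)$,*
$$\Big\|e^{-tA}\psi-\sum_\pm\Big(\int\psi\varphi_\pm f\,dz\Big)\Pi_\pm(t)\Big\|_{L^2(f\,dz)}=o\big(d_+(t)+d_-(t)\big).\tag{1.1}$$
*Consequently $N(t)^2$ is asymptotic to the largest eigenvalue of the matrix $(d_id_j\mathcal G_{ij})_{i,j=\pm}$, where $\mathcal G_{ij}=\int\varphi_i\varphi_jw^{-1}f\,dz$. Also, locally uniformly,*
$$p_t(z,z')\sim\sum_\pm\frac{\varphi_\pm(z)\varphi_\pm(z')}{4^{\beta_\pm}\Gamma(\beta_\pm+\frac12)\sqrt t\,g_\pm(\sqrt t)^2}.\tag{1.2}$$

Here are three special cases, all under (H).

1. If $\int(1+|s|)|K|J^2dz<\infty$, then (R) holds with $g_\pm=r$, and
$$t^{3/2}N(t)^2\to\frac{\|\mathcal G\|}{4\sqrt{2\pi}},\qquad t^{3/2}p_t(z,z')\to\frac1{2\sqrt\pi}\sum_\pm\varphi_\pm(z)\varphi_\pm(z').$$
This covers every strip in the main theorem of [KK] and replaces its bounds by limits.

2. If $K=-2k/(s^2\log|s|)$ for large $|s|$, take $g_\pm=r\log^kr$. Then $N(t)\sim Ct^{-3/4}(\log t)^{-k}$.

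3. If $K=-2k/s^2$ for large $|s|$, with $k>-1/4$, take $g_\pm=r^{1/2+\sqrt{1/4+k}}$. Then $N(t)\sim Ct^{-1/2-\sqrt{1+4k}/4}$. Negative $k$ is compatible with (H), as shown at the end of §5. So every rate in $(1/2,3/4)$ also occurs.

The proofs use ground-state representations, IMS localisation, Agmon and Davies weights, and parabolic rescaling. The Hardy weight in (3.4) is of the type studied in [DFP]. Nash inequalities weighted by positive solutions were used for tubes in [GKP]. Lemma 2(d) follows Grigor'yan [G].

## 2. Preliminaries

Functions are real. The constants $c,C>0$ may depend on the strip and on fixed auxiliary parameters. Supports always refer to the variable $s$.

We substitute $\psi=Ju$ and keep the letter $A$ for the transformed operator. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\mu)$, where $d\mu=fJ^2dz$. Write
$$\langle u\rangle(s)=\int_IuJ^2dy,\qquad\mathcal E[u]=\int\langle|\nabla u|^2\rangle\,ds .$$
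Integration by parts in $y$ shows that the form of $A$, on $\mathcal D=J^{-1}H_0^1(\Omega)$, is
$$Q[u]=\int\langle f^{-1}u_s^2+fu_y^2\rangle\,ds+\int_\Omega Wu^2dz,\qquad W=-f_yJJ',\qquad\int_IW\,dy=q.\tag{2.1}$$
Uniform ellipticity of $H_K$ gives $Q[u]\ge c\,\mathcal E[u]-E\|u\|^2$.

We have $f_y=-\int_0^yKf\,dy'$ and $f-1=-\int_0^y(y-y')Kf\,dy'$. In these integrals $J(y)\le J(y')$ and $|y-y'|\le CJ(y')$. Hence
$$|f-1|+|W|\le C\kappa .\tag{2.2}$$
By Cauchy–Schwarz, $\kappa^2\le2a\bar K\int_I|K|J^2dy$. Where $K(s,\cdot)\le0$, the function $f(s,\cdot)$ is convex, and so
$$f\ge1,\qquad W\ge0,\qquad\kappa^2\le4a\bar Kq .\tag{2.3}$$

Hardy's inequality on $I$, applied to $Jv$, and the transverse spectral gap give
$$\int_Iv^2dy\le C\langle v_y^2\rangle\qquad\text{if }\langle v\rangle=0 .\tag{2.4}$$
Writing $u=\langle u\rangle+v$, we obtain
$$\Big|\int_IWu^2dy-q\langle u\rangle^2\Big|\le C\kappa\Big(|\langle u\rangle|\,\langle u_y^2\rangle^{1/2}+\langle u_y^2\rangle\Big).\tag{2.5}$$
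For bounded Lipschitz $\chi=\chi(s)$ we have the identities
$$Q[\chi u]=Q(u,\chi^2u)+\int\chi'^2\langle f^{-1}u^2\rangle\,ds,\tag{2.6}$$
$$Q(\chi u,\zeta)-Q(u,\chi\zeta)=\int\chi'\langle f^{-1}(u\zeta_s-u_s\zeta)\rangle\,ds .\tag{2.7}$$

**Regularity up to the boundary.** Let $\Sigma$ be the round 3-sphere of radius $2a/\pi$, and regard $y$ as the signed distance from its equator. Then $J^2dy$ is its normalised volume measure. The poles have zero capacity, so $\mathcal D$ is the space of functions in $H^1(\mathbb R\times\Sigma)$ that depend only on $(s,y)$.

By averaging test functions over rotations, a weak solution of $Au=\Lambda u$ solves a uniformly elliptic divergence-form equation on this four-dimensional manifold. The potential $W/J^2=O(1/J)$ is uniformly locally in $L^{5/2}$, and $5/2>4/2$. The De Giorgi–Moser estimates [S] therefore give the following, uniformly in $r\in\mathbb R$ and $0\le\Lambda\le1$, for solutions on $(r-2,r+2)\times I$:

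- A Hölder norm on $[r-1,r+1]\times\bar I$ is bounded by $C$ times the $L^2(\mu)$ norm.
- Non-negative solutions satisfy Harnack's inequality $\sup u\le C\inf u$ on that set.

We also use the standard facts that $p_t$ is continuous, is strictly positive, and satisfies a Gaussian upper bound for $t\le1$. In particular, for a small fixed $t_0>0$, the function $p_{t_0}(z,\cdot)$ is bounded in $L^2(wf\,dz)$, locally uniformly in $z$. In the original variables,
$$p_t(z,z')=\big(e^{-(t/2-t_0)A}p_{t_0}(z,\cdot),\ e^{-(t/2-t_0)A}p_{t_0}(z',\cdot)\big)_{L^2(f\,dz)}.\tag{2.8}$$

**Lemma 1.** *Suppose that either*

*(a) $K\le0$ and $K\not\equiv0$; or*

*(b) (H) holds, and for some $L$ we have $Q\ge c\,\mathcal E$ on functions supported in $|s|\ge L$.*

*Then*
$$Q[u]\ge c\Big(\mathcal E[u]+\int\frac{\langle u^2\rangle}{1+s^2}\,ds\Big),\qquad u\in\mathcal D.\tag{2.9}$$

*Proof.* In case (b), apply (2.6) to a partition $\chi_0^2+\chi_1^2=1$ that changes on $L\le|s|\le L+1$. This gives
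$$Q[u]\ge c\,\mathcal E[u]-C\|1_{|s|<L+1}u\|^2.$$
For every $\delta>0$,
$$\|1_{|s|<L+1}u\|^2\le\delta\,\mathcal E[u]+C_\delta\int\rho u^2d\mu .$$
Otherwise Rellich's theorem and Fatou's lemma would produce a non-zero $u$ on $\{|s|<L+1\}$ with $\int\rho u^2d\mu=0$. Together with (H), these inequalities give
$$\mathcal E[u]+\|1_{|s|<L+1}u\|^2\le CQ[u].$$

The same bound holds in case (a) for large $L$. Indeed $Q\ge c\,\mathcal E$, and a failure of the bound would produce a non-zero constant $u$ with $\int_{|s|<L+1}Wu^2dz=0$. This is impossible because $W\ge0$ and $W\not\equiv0$.

Hardy's inequality in $s$ now yields (2.9). ∎

By (2.3), the lemma applies under (H) and (N).

## 3. Proof of Theorem A

### 3.1. The ordinary differential equation

Fix a sign and omit it from the notation. Let $0<\lambda\le1$ and $g=g_\lambda$. Let $Z$ be the first zero of $g$ after $b$, and choose $r_0\in(b,Z)$ with $g(r_0)=G=G(\lambda)$. By Sturm comparison, $G$ is non-increasing in $\lambda$.

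Since $q\ge0$, the function $g_0$ is convex and increasing. The quotient $v=g/g_0$ satisfies $(g_0^2v')'=-\lambda g_0^2v$ and $v(b)=1$. Hence $-\lambda(r-b)\le v'\le0$ on $[b,Z]$, and
$$g\le g_0\ \text{ on }[b,Z],\qquad G\ge\tfrac12g_0(b+\lambda^{-1/2})\ge\tfrac12\lambda^{-1/2}.\tag{3.1}$$
Since $g''+\lambda g\ge0$ on $[b,Z]$, variation of constants gives
$$g(r)\ge G\cos\big(\sqrt\lambda(r-r_0)\big)\quad\text{for }|r-r_0|\le\frac\pi{2\sqrt\lambda},\tag{3.2}$$
and this interval lies in $[b,Z]$. Comparison with a hyperbolic sine gives
$$g'/g\le C\ \text{ on }[b+1,Z),\qquad G\le Ce^{Cr_0}.\tag{3.3}$$

By (3.1), $S\ge-\log2$ and $S(\lambda)\to\infty$ as $\lambda\to0$. So $\Phi$ is 1-Lipschitz, $\Phi(t)\to\infty$, and $\Phi(t)=o(t)$. For any fixed $\lambda_0>0$ and large $t$, the infimum defining $\Phi(t)$ may therefore be restricted to $\lambda\le\lambda_0$.

For $b<R<Z$ put
$$\Psi(r)=\int_r^Rg^{-2},\qquad\omega=-\frac{\Psi'}{2\Psi}=\frac1{2g^2\Psi}.$$
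For $\eta\in H_0^1(b,R)$ we have
$$\mathfrak q_\lambda[\eta]:=\int_b^R\big(\eta'^2+(q-\lambda)\eta^2\big)=\int_b^Rg^2\big((\eta/g)'\big)^2\ge\int_b^R\omega^2\eta^2.\tag{3.4}$$
The inequality is the classical Hardy inequality in the variable $x=\Psi(r)$.

### 3.2. The upper bound

Fix $\theta\in(0,1)$. We first prove
$$\big\|w^{-1/2}\,1_{[0,\theta^5\lambda]}(A)\big\|\le Ce^{-\theta^2S(\lambda)},\qquad0<\lambda\le1.\tag{3.5}$$
Since $S$ is monotone, it suffices to treat small $\lambda$.

*Step 1: a form inequality.* Choose $L>b+1$ large. For $|s|\ge L$ we have $1\le f\le\theta^{-1}$. By (2.3)–(2.5) and $\bar K\to0$, we also have there
$$\langle fu_y^2\rangle+\int_IWu^2dy\ \ge\ \tfrac12\langle u_y^2\rangle+(q-C\kappa^2)\langle u\rangle^2\ \ge\ \theta q\langle u^2\rangle .$$

Let $\vartheta(s)$ equal $0$ for $|s|\le L$, equal $\pi/2$ for $|s|\ge L'$, and be affine in $\log|s|$ in between. Put $\chi_0=\cos\vartheta$ and $\chi_\pm=1_{\pm s>0}\sin\vartheta$. If $L'/L$ is large, (2.6) and (2.9) give $\sum_iQ[\chi_iu]\le\theta^{-1}Q[u]$. Since $Q[\chi_0u]\ge0$,
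$$Q[u]\ge\theta^2\sum_\pm\int\big\langle(\chi_\pm u)_s^2+q(\chi_\pm u)^2\big\rangle\,ds.\tag{3.6}$$

On each end take $R=R_\pm=r_0+\lambda^{-1/2}$. By (3.2), we have $R<Z$, $g\ge G/2$ on $[r_0,R]$, and $r_0\ge\lambda^{-1/2}>L'+1$.

Let $u$ be supported in $[-R_-,R_+]$ and write $Q=\theta Q+(1-\theta)Q$. Estimate the first part by (3.6), followed by (3.4) for each $y$. Estimate the second part by (2.9). With $\lambda'=\theta^4\lambda$ and $\lambda$ small, this gives
$$Q[u]-\lambda'\|u\|^2\ge\theta^3\int_{|s|>L'}\omega^2\langle u^2\rangle\,ds+c\int\frac{\langle u^2\rangle}{1+s^2}\,ds.\tag{3.7}$$

*Step 2: a weight.* Put $\chi=1$ on $[-L',L']$. On each end let
$$\chi=(\Psi/\Psi(L'))^{\theta^2/2}\qquad\text{for }L'\le|s|\le r_0.$$
Let $\chi$ decrease linearly to $0$ on $r_0\le|s|\le R$, and vanish beyond.

On the first interval $\chi'^2=\theta^4\omega^2\chi^2$. We have $\Psi(L')\ge\int_{L'}^{L'+1}g_0^{-2}=c$ and $\Psi(r_0)\le4\lambda^{-1/2}G^{-2}$. So on the second interval
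$$|\chi'|\le C\lambda^{1/2}(\lambda^{-1/4}G^{-1})^{\theta^2}\le C\delta,\qquad\delta:=e^{-\theta^2S(\lambda)}.$$

*Step 3: an Agmon estimate for the spectral subspace.* Let $u$ lie in the range of $1_{[0,\theta\lambda']}(A)$, with $\|u\|=1$. Put $u_j=(A/\lambda')^ju$ for $j\ge0$, so that $\|u_j\|\le\theta^j$. By (2.6),
$$Q[\chi u_j]\le\lambda'(\chi u_{j+1},\chi u_j)+\int\chi'^2\langle u_j^2\rangle\,ds .$$
Sum over $j$, and use $\sum_j(\chi u_{j+1},\chi u_j)\le\sum_j\|\chi u_j\|^2$. Apply (3.7) to each $\chi u_j$. Its $\omega^2$ term absorbs the contribution of $L'\le|s|\le r_0$. We obtain
$$\int\frac{\chi^2\langle u^2\rangle}{1+s^2}\,ds\le C\delta^2 .$$

By (3.3), for $r\in[L',r_0]$,
$$g(r)^2\Psi(r)\ge g(r)^2\int_r^{r+1}g^{-2}\ge c.$$
So $\omega\le C$ there, and $\chi\ge e^{-C|s|}$ for $|s|\le r_0$. For $|s|\ge r_0$, (3.3) and $r_0\ge\lambda^{-1/2}$ give
$$w^{-1/2}\le e^{-r_0^2/8}\le C\lambda^{1/4}/G\le C\delta.$$
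Thus $w^{-1}\le C\chi^2/(1+s^2)+C\delta^2$ everywhere, and (3.5) follows.

*Step 4: integration.* Let $\|w^{1/2}u_0\|=1$. By the spectral theorem and the adjoint of (3.5),
$$\|e^{-tA}u_0\|^2=\int_0^\infty2te^{-2t\ell}\,\|1_{[0,\ell]}(A)u_0\|^2d\ell\le e^{-2\theta^5t}+C\int_0^1t\,e^{-2\theta^5\lambda t-2\theta^2S(\lambda)}d\lambda .$$
Here
$$\theta^5\lambda t+\theta^2S(\lambda)\ge\theta^6\Phi(t)+(\theta^5-\theta^6)\lambda t-C.$$
Therefore
$$N(t)\le Ce^{-\theta^6\Phi(t)}.\tag{3.8}$$

### 3.3. The lower bound

We work on the right end; the left end is treated in the same way. Fix $\varepsilon\in(0,1)$. Choose $L\ge b+2$ such that $f\le1+\varepsilon$ for $s\ge L$.

The lowest Dirichlet eigenvalue of $A$ on $(b,R)\times I$ is positive and continuous in $R$. It tends to $0$ as $R\to\infty$, because $q\to0$. For small $\lambda$, choose $R$ so that this eigenvalue equals $\Lambda=(1+\varepsilon)\lambda$. Then $R\to\infty$ as $\lambda\to0$.

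Let $\phi>0$ be the eigenfunction and put $\ell(s)=\langle\log\phi\rangle$. Normalise $\phi$ by $\ell(L)=0$. We shall bound $\|\phi\|$ from above.

*Step 1: bounds on $\Psi$ and $R$.* For $\eta=\eta(s)\in H_0^1(b,R)$, the inequality $f\ge1$ gives
$$0\le Q[\eta]-\Lambda\|\eta\|^2\le\mathfrak q_\Lambda[\eta]\le\mathfrak q_\lambda[\eta].\tag{3.9}$$
Since $\Lambda>\lambda$, it follows that $R<Z$. Define $\Psi$ and $\omega$ with this $R$.

From $\mathfrak q_\Lambda\ge0$ and $q\ge0$ we also get
$$\mathfrak q_\lambda[\eta]\ge c\int(\eta'^2+\lambda\eta^2)\ge c\max(\sqrt\lambda,1/r)\,\eta(r)^2\qquad(b<r<R).$$
For $\eta=g\min(1,\Psi/\Psi(r))$, the left side equals $1/\Psi(r)$. Hence
$$\omega(r)\ge c\max(\sqrt\lambda,1/r).$$

For small $\lambda$ we have $g(L)\ge1$, so $\Psi(L)\le C$. Also $\Psi(R-2)\ge G^{-2}$. Thus, for $L\le r\le R-2$,
$$T(r):=\log\frac{\Psi(L)}{\Psi(r)}=2\int_L^r\omega\le2\log G+C.\tag{3.10}$$
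Since $\omega\ge c\sqrt\lambda$, this implies $R\le C\lambda^{-1/2}\log G$.

*Step 2: growth of $\phi$.* Test the eigenvalue equation with $\eta^2/\phi$, where $\eta\in C_c^\infty(b,R)$. This gives
$$Q[\eta]-\Lambda\|\eta\|^2=\int\big\langle f^{-1}(\eta'-\eta\phi_s/\phi)^2+f\eta^2\phi_y^2/\phi^2\big\rangle\,ds .$$
Fix $r\in(L,R-2]$. By Jensen's inequality and (3.9),
$$\int_L^r(\eta'-\eta\ell')^2\le(1+\varepsilon)\,\mathfrak q_\lambda[\eta].$$
This extends by density to $H_0^1(b,R)$. Choose $\eta=g\xi$, where
$$\xi=\sqrt{\Psi(L)}\ \text{ on }[b,L],\qquad\xi=\sqrt\Psi\ \text{ on }[L,r],\qquad\xi=\Psi/\sqrt{\Psi(r)}\ \text{ on }[r,R].$$
With $T=T(r)$, (3.4) gives $\mathfrak q_\lambda[\eta]=T/4+1$. Also $\int_L^r\eta^{-2}=T$. By Cauchy–Schwarz,
$$\ell(r)-\log\frac{\eta(r)}{\eta(L)}\le\sqrt{(1+\varepsilon)T(T/4+1)}\le(1+\varepsilon)(T/2+1).$$
Since $\log(\eta(r)/\eta(L))\le\log G-T/2$, (3.10) yields
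$$\ell(r)\le(1+\varepsilon)\log G+C.$$
By Harnack's inequality, $\phi\le CG^{1+\varepsilon}$ for $L\le s\le R-2$. Likewise $\phi\ge c$ on $B=[L,L+1]\times[-a/2,a/2]$.

*Step 3: conclusion.* The function $\phi$ vanishes at $s=b$ and $s=R$, and $\mathcal E[\phi]\le C\Lambda\|\phi\|^2$. So for small $\lambda$ the intervals $[b,L]$ and $[R-2,R]$ carry at most half of $\|\phi\|^2$. Hence
$$\|\phi\|^2\le C\lambda^{-1/2}G^{2+2\varepsilon}\log G\le C(\lambda^{-1/4}G)^{2+4\varepsilon}.$$
By domain monotonicity of Dirichlet semigroups,
$$\|e^{-tA}1_B\|\ge e^{-\Lambda t}\frac{(1_B,\phi)}{\|\phi\|}\ge c\exp\Big(-(1+2\varepsilon)\big(\lambda t+\log(\lambda^{-1/4}G)\big)\Big).$$
Let $B'$ be the union of the sets $B$ for the two ends. Optimising in $\lambda$ and in the sign, we get for large $t$
$$CN(t)\ge\|e^{-tA}1_{B'}\|\ge ce^{-(1+2\varepsilon)\Phi(t)}.\tag{3.11}$$

Since $\theta$ and $\varepsilon$ are arbitrary, (3.8) and (3.11) prove $-\log N\sim\Phi$. The kernel statement follows from these two bounds and (2.8), because $p_{t_0}(z,\cdot)\ge cJ1_{B'}$ locally uniformly in $z$.

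### 3.4. Proof of (i)

We have
$$\liminf_{t\to\infty}\frac{\Phi(t)}{\log t}=\liminf_{\lambda\to0}\frac{S(\lambda)}{\log(1/\lambda)}.$$
For "$\le$", take $\lambda=1/t$. For "$\ge$", note that $S\ge m\log(1/\lambda)-C$ implies $\Phi\ge m\log t-C'$.

It remains to show, on each end, that
$$\liminf_{\lambda\to0}\frac{\log G(\lambda)}{\log\lambda^{-1/2}}=\beta:=\liminf_{r\to\infty}\frac{\log g_0(r)}{\log r}.$$
The inequality "$\ge$" follows from (3.1).

For the converse, let $\beta<\beta'<\infty$. The positive sequence $3^{-j\beta'}g_0(3^j)$ has lower limit $0$. Its successive record minima provide arbitrarily large $r$ with
$$g_0(3r)\le3^{\beta'}g_0(r),\qquad g_0(3r)\le(3r)^{\beta'} .$$
For such $r$, convexity gives
$$g_0(r)\int_r^{2r}q\le g_0'(2r)\le g_0(3r)/r,$$
so $\int_r^{2r}q\le C/r$. A tent function on $(r,2r)$ then makes $\int(\eta'^2+(q-\lambda)\eta^2)$ negative for $\lambda=C'/r^2$. Hence $Z\le2r$ and $G(\lambda)\le(3r)^{\beta'}$. This proves the formula.

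If $r^2q\to k$, comparison with Euler equations gives $\beta=\frac12+\sqrt{\frac14+k}$.

### 3.5. Proof of (ii)

Suppose that $q\sim kr^{-\alpha}$ on one end. Put
$$m=\frac1\alpha-\frac12,\qquad\sigma=k^{1/\alpha}\int_0^1\sqrt{x^{-\alpha}-1}\,dx,\qquad\nu_\varepsilon(r)=\big((1+\varepsilon)kr^{-\alpha}-\lambda\big)_+^{1/2}.$$
Then $\int_0^\infty\nu_\varepsilon=(1+\varepsilon)^{1/\alpha}\sigma\lambda^{-m}$. We claim that $\log G\sim\sigma\lambda^{-m}$ as $\lambda\to0$. Fix a small $\varepsilon>0$, and then a large $L$.

On $[L,Z]$ we have $q-\lambda\le\nu_\varepsilon^2$, and $\nu_\varepsilon$ is non-increasing. So $Y=g'+\nu_\varepsilon g$ satisfies $Y'\le\nu_\varepsilon Y$. Sturm comparison gives $Z\le C\lambda^{-1/\alpha}$. Since $g'\le Y$,
$$G\le C\lambda^{-1/\alpha}\exp\int_0^\infty\nu_\varepsilon .$$

For the lower bound put $r_*=((1-\varepsilon)k/\lambda)^{1/\alpha}$. On $[L,r_*]$ we have $q-\lambda\ge\nu_{-\varepsilon}^2$, so for small $\lambda$ the function $g$ is convex and increasing there. With $r_j=jr_*/n$ and $1\le j<n$,
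$$g(r_{j+1})\ge g(r_j)\cosh\big(\nu_{-\varepsilon}(r_{j+1})\,r_*/n\big).$$
Multiply these inequalities and use $\cosh x\ge e^x/2$. Let $\lambda\to0$, and then $n\to\infty$. We get
$$\liminf_{\lambda\to0}\lambda^m\log G\ge(1-\varepsilon)^{1/\alpha}\sigma.$$
This proves the claim.

Taking $k=\min k_\pm$, we conclude that
$$\Phi(t)\sim\inf_{\lambda>0}(\lambda t+\sigma\lambda^{-m})=(1+1/m)\,(m\sigma)^{1/(1+m)}\,t^{m/(1+m)}.$$
Euler's beta integral gives $m\sigma=k^{1/\alpha}\sqrt\pi\,\Gamma(\frac1\alpha+\frac12)/(2\Gamma(\frac1\alpha))$. Theorem A is proved. ∎

## 4. Decay bounds from positive solutions

**Lemma 2.** *Assume (2.9). Let $h>0$ solve $Ah=0$ on $\Omega$. Suppose that $h\ge c\gamma(|s|)$, where $\gamma$ is positive and non-decreasing on $[0,\infty)$, with $\gamma(2r)\le C\gamma(r)$. Put*
$$\Theta(t)=\frac{(1+t)^{-1/4}}{\gamma(\sqrt t)},\qquad\|u_0\|_{\mathcal X}=\|u_0\|+(|u_0|,h),\qquad u(t)=e^{-tA}u_0 ,$$
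*and let $\mathcal X$ be the space defined by this norm.*

*(a) $(u(t),h)=(u_0,h)$ for $u_0\in\mathcal X$. This part needs no lower bound on $h$.*

*(b) $\|u(t)\|\le C\Theta(t)\|u_0\|_{\mathcal X}$ for $t\ge0$.*

*(c) The unit ball of $L^2(w\,d\mu)$ is bounded in $\mathcal X$, and its image under $e^{-A}$ is precompact in $\mathcal X$.*

*(d) If $u_0$ is supported in $|s|\le s_0$ and $R\ge\max(2s_0,\sqrt t)$, then*
$$\|1_{|s|>R}u(t)\|\le C\Theta(t)e^{-cR^2/t}\|u_0\|_{\mathcal X}.$$

*Proof.* For bounded Lipschitz $\xi(s)$, (2.6) gives
$$\frac d{dt}\|e^\xi u\|^2+2Q[e^\xi u]\le C\|\xi'\|_\infty^2\|e^\xi u\|^2.\tag{4.1}$$
By Harnack's inequality and (2.6), both $h$ and the local $L^2$ norms of $\nabla h$ grow at most exponentially in $|s|$.

(a) Let $u_0$ have bounded support. By (4.1) and (2.9), both $e^{k|s|}u$ and $e^{k|s|}\nabla u$ are square integrable over bounded time intervals, for every $k$. Let $\chi_n$ be a cutoff that passes from $1$ to $0$ on $n\le|s|\le n+1$. By (2.7),
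$$\frac d{dt}(u,\chi_nh)=-\int\chi_n'\langle f^{-1}(hu_s-h_su)\rangle\,ds .$$
Integrate in time and let $n\to\infty$. General data follow by positivity and monotone convergence. In particular, $(|u(t)|,h)\le(|u_0|,h)$.

(b) For $r\ge1$ and $v\in\mathcal D$ we claim that
$$\|v\|^2\le Cr^2Q[v]+Cr^{-1}\gamma(r)^{-2}(|v|,h)^2.\tag{4.2}$$
The region $|s|\le r$ is controlled by (2.9). The component $v-\langle v\rangle$ is controlled by (2.4) and (2.9). On each remaining interval $\Delta=\pm[jr,(j+1)r]$, $j\ge1$, use $h\ge c\gamma(r)$ and the Poincaré inequality
$$\int_\Delta\langle v\rangle^2\le r^2\int_\Delta\langle v_s\rangle^2+r^{-1}\Big(\int_\Delta|\langle v\rangle|\Big)^2 .$$
Summing gives (4.2).

The spectral theorem gives $Q[u(t)]\le t^{-1}\|u(t/2)\|^2$. Take $r^2=\delta t$ in (4.2), and put $Y(t)=\|u(t)\|^2/\Theta(t)^2$. Then
$$Y(t)\le C\delta\,Y(t/2)+C_\delta\|u_0\|_{\mathcal X}^2\qquad(t\ge1/\delta).$$
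Choose $\delta$ with $C\delta\le1/2$. Iterate, using $\|u(t)\|\le\|u_0\|$ for $t\le1/\delta$.

(c) Boundedness follows from Cauchy–Schwarz. The image is bounded in $\mathcal D$. By (4.1) it is also bounded in $L^2(e^{k|s|}d\mu)$ for every $k$. Apply Rellich's theorem.

(d) Optimising $\xi$ in (4.1) shows that $\|1_Fe^{-tA}1_{F'}\|\le e^{-cd^2/t}$ for sets $F,F'$ at $s$-distance $d$. Put
$$t_j=2^{-j}t,\qquad R_j=\tfrac12R(1+2^{-j/4}),\qquad a_j=\|1_{|s|>R_j}u(t_j)\|.$$
Split $u(t_{j+1})$ at $|s|=R_{j+1}$ and use (b). This gives
$$a_j\le a_{j+1}+C^{j+1}\Theta(t)\,e^{-c2^{j/2}R^2/t}\|u_0\|_{\mathcal X}.$$
Since $a_j\le\|u(t_j)-u_0\|\to0$, summation proves (d). ∎

## 5. Proof of Theorem C

When working on the right end we write $g=g_+$, $\beta=\beta_+$ and $k=\beta(\beta-1)>-1/4$. The left end is treated in the same way. We write $\epsilon_L$ for quantities that tend to $0$ as $L\to\infty$.

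### 5.1. The form at infinity

Since $g''/g=(g'/g)'+(g'/g)^2$, hypothesis (R) gives
$$r\int_r^\infty(q-ks^{-2})\,ds\to0,\qquad r\int_r^\infty\kappa^2ds\to0 .$$
Suppose that $|\int_r^\infty V|\le\epsilon/r$ for $r\ge L$. Integration by parts and Hardy's inequality then give $|\int V\eta^2|\le4\epsilon\int\eta'^2$ for $\eta\in C_c^\infty(L,\infty)$.

Apply this with $V=q-ks^{-2}$ and with $V=\kappa^2$, and use (2.2) and (2.5). For $u\in\mathcal D$ supported in $s\ge L$ we get
$$\Big|Q[u]-\mathcal E[u]-k\int\frac{\langle u\rangle^2}{s^2}\,ds\Big|\le\epsilon_L\,\mathcal E[u].\tag{5.1}$$
Since $k>-1/4$, Lemma 1(b) applies. Thus (2.9) holds.

### 5.2. The positive solutions

We first construct a solution for $s>L$, with $L$ large. Let $\|\cdot\|_*$ be the norm of $L^2((L,\infty),s\,ds)$, and put $e_v=\langle|\nabla v|^2\rangle^{1/2}$.

Consider the Banach space of functions $u=gU(s)+v$ on $s\ge L$, with $\langle v\rangle=0$ and $v(L,\cdot)=0$, under the norm
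$$|||u|||=\sup|U|+\|U'\|_*+\|e_v/g\|_* .$$
Define
$$B_1=\langle(f^{-1}-1)u_s\rangle,\qquad B_0=(qg-g'')U+\int_IWv\,dy,$$
$$\mathcal L_u(\zeta)=-\int\big\langle(f^{-1}-1)u_s\zeta_s+(f-1)v_y\zeta_y\big\rangle\,ds-\int Wu\zeta\,dz .$$
Testing $Au=0$ with functions of $s$ gives $((gU)'+B_1)'=g''U+B_0$. Hence $Au=0$ is equivalent to the pair of equations
$$(g^2U'+gB_1)'=gB_0+g'B_1,\qquad\mathcal E(v,\zeta)=\mathcal L_u(\zeta),\tag{5.2}$$
the second for all compactly supported $\zeta$ with $\langle\zeta\rangle=0$.

Define a linear map $\mathcal Tu=g\tilde U+\tilde v$. Its first component is given by
$$\tilde U'=-\frac{B_1}g+\frac1{g^2}\int_L^s(gB_0+g'B_1),\qquad\tilde U(\infty)=0.$$
Its second component solves $\mathcal E(\tilde v,\zeta)=\mathcal L_u(\zeta)$ for the same test functions. We show that $\mathcal T$ is well defined and has norm at most $\epsilon_L$.

*The component $\tilde U$.* Put $m=|U|/s+|U'|+e_v/g$. By (2.2) and (2.4),
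$$|B_1|/g\le C\kappa m,\qquad|B_0|/g\le|q-g''/g|\,|U|+C\kappa e_v/g .$$
We have $\|\kappa\|_*+\sup_{s\ge L}\kappa\le\epsilon_L$. So Cauchy–Schwarz and (R) give
$$\|B_1/g\|_{L^1}+\|B_1/g\|_*+\int_L^\infty s\,\frac{|gB_0+g'B_1|}{g^2}\,ds\le\epsilon_L|||u||| .$$
Fix $\beta'\in(1/2,\beta)$. For $s\ge r\ge L$ we have $g(r)^2/g(s)^2\le(r/s)^{2\beta'}$. As a function of $s\ge r$, this has both $L^1$ norm and $\|\cdot\|_*$ norm at most $Cr$. By Minkowski's inequality,
$$\|\tilde U'\|_{L^1}+\|\tilde U'\|_*\le\epsilon_L|||u|||.$$

*The component $\tilde v$.* Put $\varpi=s/g^2$, so that $|\varpi'/\varpi|\le C/L$. Consider the Hilbert space of functions $v$ as above, with norm $\|e_v/g\|_*$. By (2.4), the bilinear form $\mathcal E(v,\varpi\zeta)$ is bounded and coercive on it for large $L$. Moreover,
$$|\mathcal L_u(\varpi\zeta)|\le C\|\kappa(|U|+m)\|_*\,\|e_\zeta/g\|_*\le\epsilon_L|||u|||\,\|e_\zeta/g\|_* .$$
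The Lax–Milgram lemma defines $\tilde v$ and gives $\|e_{\tilde v}/g\|_*\le\epsilon_L|||u|||$.

Thus, for large $L$, the function $u=(1-\mathcal T)^{-1}g$ satisfies (5.2), with $U(\infty)=1$.

*Extension to $\Omega$.* Let $\chi$ be a cutoff equal to $0$ for $s\le L+1$ and to $1$ for $s\ge L+2$. By (2.7) and (2.9),
$$|Q(\chi u,\zeta)|\le CQ[\zeta]^{1/2}$$
for $\zeta\in\mathcal D$ of bounded support. The Riesz theorem and (2.9) provide $u_1$ with $Q(u_1,\zeta)=Q(\chi u,\zeta)$ for these $\zeta$, and
$$\mathcal E[u_1]+\int\frac{\langle u_1^2\rangle}{1+s^2}\,ds<\infty.$$
In particular $\langle u_1^2\rangle^{1/2}=O(|s|^{1/2})=o(g_\pm(|s|))$ as $|s|\to\infty$.

So $h_+=\chi u-u_1$ solves $Ah_+=0$ on $\Omega$. As $r\to\infty$,
$$h_+(r+\cdot\,,\cdot)/g_+(r)\to1,\qquad h_+(-r+\cdot\,,\cdot)/g_-(r)\to0$$
in $L^2((-2,2)\times I,J^2dz)$. By the Hölder estimate, these limits are uniform on $[-1,1]\times\bar I$. Construct $h_-$ in the same way.

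*Positivity.* For $\varepsilon>0$, the function $h_++\varepsilon h_-$ is positive for large $|s|$. Its negative part is therefore an admissible test function. Testing shows that $Q$ vanishes on it, so it is zero by (2.9). Hence $h_+\ge0$, and $h_+>0$ by Harnack's inequality. The same holds for $h_-$. Set $\varphi_\pm=Jh_\pm$.

### 5.3. The scaling limit

Apply Lemma 2 with $h=h_++h_-$ and $\gamma=\min(g_+,g_-)$, extended by a constant for small $r$. Let $u_0\ge0$ have bounded support. Put $M_\pm=(u_0,h_\pm)$ and
$$u^r(\tau,x,y)=r\gamma(r)\,u(r^2\tau,rx,y),\qquad0<\tau\le1 .$$

*Compactness.* We use Lemma 2(b), the bound (2.9), and the spectral estimates
$$Q[u(t)]\le t^{-1}\|u(t/2)\|^2,\qquad\|Au(t)\|\le t^{-1}\|u(t/2)\|.$$
They show that
$$u^r,\qquad\partial_\tau u^r,\qquad\partial_xu^r,\qquad r\,\partial_yu^r,\qquad(r^{-2}+x^2)^{-1/2}u^r$$
are bounded in $L^2(J^2dx\,dy)$, locally uniformly in $\tau\in(0,1]$. By Lemma 2(d), for $X\ge\sqrt\tau$ and large $r$,
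$$\|1_{|x|>X}u^r(\tau)\|_{L^2(J^2dx\,dy)}\le C\tau^{-C}e^{-cX^2/\tau}.\tag{5.3}$$

By Rellich and Arzelà–Ascoli, every sequence $r\to\infty$ has a subsequence along which $u^r(\tau)\to V(\tau)$ in $L^2$, locally uniformly in $\tau$. We may also assume that $\gamma(r)/g_\pm(r)\to\vartheta_\pm\in[0,1]$.

The limit $V$ is non-negative, is independent of $y$, and satisfies (5.3). The functions $V_\tau$, $V_x$ and $V/x$ are bounded in $L^2$, locally uniformly in $\tau$. Thus $V(\tau)$ lies in $H_0^1$ of each half-line.

*The limit equation.* Test the heat equation with $\zeta(s/r)$, where $\zeta\in C_c^\infty(0,\infty)$. Cut $u$ off at scale $r$ outside the support of this test function, and use the polarised form of (5.1). We get
$$\int\langle f(rx,\cdot)\,\partial_\tau u^r\rangle\,\zeta\,dx+\int\Big(\langle u^r_x\rangle\zeta'+\frac k{x^2}\langle u^r\rangle\zeta\Big)dx=o(1).$$
So $V_\tau=V_{xx}-kx^{-2}V$ for $x>0$.

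Since $k>-1/4$, the form domain of the Friedrichs operator $-\partial_x^2+kx^{-2}$ is $H_0^1(0,\infty)$. By uniqueness of energy solutions, for $0<\tau<1$,
$$V(1,x)=\int_0^\infty P_{1-\tau}(x,x')V(\tau,x')\,dx',\tag{5.4}$$
where $P$ is the classical Bessel heat kernel
$$P_\tau(x,x')=\frac{\sqrt{xx'}}{2\tau}\,e^{-(x^2+x'^2)/(4\tau)}\,I_{\beta-1/2}\Big(\frac{xx'}{2\tau}\Big).$$

*The conserved moment.* By Lemma 2(a), $(u(t),h_\pm)=M_\pm$. For $s<0$ we have $h_+\le\varepsilon h_-+C_\varepsilon1_{|s|\le C_\varepsilon}$ for every $\varepsilon>0$. Since $\|u(t)\|\to0$, it follows that $\int_{s<0}u(t)h_+\,d\mu\to0$. Hence
$$\frac{\gamma(r)}{g_+(r)}M_+=\int_0^\infty\Big\langle f(rx,\cdot)\,u^r(\tau,x,\cdot)\,\frac{h_+(rx,\cdot)}{g_+(r)}\Big\rangle dx+o(1).$$
The quotient inside the integral tends to $x^\beta$ and is bounded by $C(1+x)^{\beta+1}$. With (5.3), we obtain
$$\int_0^\infty x^\beta V(\tau,x)\,dx=\vartheta_+M_+\qquad(0<\tau\le1).$$

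*Identification of the limit.* By (5.3), the positive measures $x^\beta V(\tau,x)\,dx$ on $[0,\infty)$ converge to $\vartheta_+M_+\delta_0$ as $\tau\to0$. For fixed $x$, the function $x'^{-\beta}P_\tau(x,x')$ is bounded and continuous in $(\tau,x')\in[\frac12,1]\times[0,\infty)$. Its value at $(1,0)$ is $F_\beta(x)$. Letting $\tau\to0$ in (5.4) gives
$$V(1,x)=\vartheta_+M_+F_{\beta_+}(x)\qquad(x>0).$$

The same argument applies for $x<0$. Since the sequence of values of $r$ was arbitrary,
$$u^r(1)-\sum_\pm\frac{\gamma(r)}{g_\pm(r)}M_\pm F_{\beta_\pm}(\pm x)\to0\quad\text{in }L^2 .$$
With $t=r^2$ this is (1.1) for $\psi=Ju_0$, because $\Theta\asymp d_++d_-$.

### 5.4. Conclusion

Divided by $\Theta(t)$, both operators in (1.1) are uniformly bounded from $\mathcal X$ to $L^2$, by Lemma 2(b). By linearity and density, (1.1) holds on all of $\mathcal X$, uniformly on precompact sets.

Apply this at time $t-1$ to the precompact set in Lemma 2(c). The moments are conserved, and $\|\Pi_\pm(t)-\Pi_\pm(t-1)\|=o(d_\pm(t))$. This gives the stated uniformity.

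The functions $\Pi_+$ and $\Pi_-$ are orthogonal. So the squared norm of the rank-two operator in (1.1) is the largest eigenvalue of $(\|\Pi_i\|\,\|\Pi_j\|\,\mathcal G_{ij})$. This gives the assertion about $N(t)$.

Finally, Lemma 2(a) and continuity give $\int p_{t_0}(z,\cdot)\varphi_\pm f\,dz'=\varphi_\pm(z)$. Inserting (1.1) into (2.8) yields
$$p_t(z,z')=\sum_\pm\varphi_\pm(z)\varphi_\pm(z')\,d_\pm(t/2)^2+o(\Theta(t)^2).$$
Since $\varphi_\pm>0$ and $g_\pm(r/\sqrt2)\sim2^{-\beta_\pm/2}g_\pm(r)$, this is (1.2). ∎

**Examples with rate below 3/4.** Let $K_0\le0$ be non-zero with compact support, and let $-1/4<k<0$. Put $K=K_0-2ks^{-2}1_{|s|>L}$. For every $\theta<1$, (3.6) and Hardy's inequality give, for large $L$,
$$Q_{K_0}[u]\ge\frac{\theta^2}4\int_{|s|>L}\frac{\langle u^2\rangle}{s^2}\,ds.$$
By (2.2), (2.5), and (2.9) for $K_0$,
$$Q_K[u]\ge(1-\epsilon_L)Q_{K_0}[u]-|k|\int_{|s|>L}\frac{\langle u^2\rangle}{s^2}\,ds .$$
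So $Q_K\ge cQ_{K_0}$ for large $L$, and (H) holds. This justifies the last claim of case 3 in §1.

## 6. Proof of Theorem B

### Upper bounds

Solve $Ah_n=0$ on $(-n,n)\times I$, with $h_n=0$ at $s=-n$ and $h_n=1$ at $s=n$. By (2.9) the solution exists and is non-negative, and by Harnack's inequality it is positive. Rescale it so that $h_n(0,0)=1$. A subsequence converges locally uniformly to a positive solution $h$ on $\Omega$.

*The solution $h$ tends to infinity on the right end.* Let $\chi=1$ for $s\le r$, decreasing linearly to $0$ at $s=2r$. By (2.9), Harnack's inequality and (2.6),
$$c\le Q[\chi h_n]\le Cr^{-2}\int_r^{2r}\langle h_n^2\rangle\,ds\qquad(r\ge1,\ n>2r).$$
So $M(r)=\max_yh(r,y)$ is unbounded as $r\to+\infty$.

Since $W\ge0$ for $s>b$, the maximum principle gives $M(r')\le\max(M(b),M(r))$ for $b\le r'\le r$. Hence $M$ is eventually non-decreasing and tends to infinity. By Harnack's inequality, $h(r,\cdot)\ge cM(r)$.

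*The flux is eventually positive.* Put $P(s)=\langle f^{-1}h_s\rangle$. For $s>b$ the equation gives
$$P'=\int_IWh\,dy\ge cqM\ge0.\tag{6.1}$$
Let $\zeta=1_{s>b}\min((h-M(b))_+,1)$, which equals $1$ for large $s$. Test the equation with $\zeta$ times a cutoff that decreases linearly from $1$ to $0$ on $[r,r+1]$. Since $W\ge0$ and $\zeta$ is not constant, we get $\int_r^{r+1}P>0$ for large $r$. So $P\ge c>0$ eventually.

*Growth of $h$.* Let $\chi$ equal $1$ on $[r,2r]$, be supported in $[r/2,3r]$, and satisfy $|\chi'|\le C/r$. For large $r$, (2.3) and (2.6) give
$$rP(r)^2\le\int_r^{2r}\langle f^{-1}h_s^2\rangle\,ds\le Q[\chi h]\le CM(3r)^2/r .$$
Thus $M(3r)\ge crP(r)$, and in particular $M(r)\ge cr$. If $\int^\infty rq(r)\,dr=\infty$, then (6.1) gives $P\to\infty$, and hence $M(r)/r\to\infty$.

Add to $h$ the corresponding solution for the left end. Lemma 2 with $\gamma(r)=1+r$ gives $N(t)\le Ct^{-3/4}$.

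If both integrals diverge, we may instead take $\gamma(r)=(1+r)m(r)$, where $m>0$ is concave and increases to infinity sufficiently slowly. This gives $N(t)=o(t^{-3/4})$.

### Lower bound

Suppose that $\int_b^\infty rq(r)\,dr<\infty$. By domain monotonicity, it suffices to find non-negative data of bounded support whose Dirichlet evolution on $\{s>b\}$ has norm at least $ct^{-3/4}$.

Put $K^*(s,y)=K(b+|s|,y)$. After translation, the Dirichlet evolution on $\{s>b\}$ is the evolution of odd functions on the strip with curvature $K^*$.

If $K^*\equiv0$, the bound follows from the method of images. Otherwise $K^*$ satisfies (H) by Lemma 1(a). By (2.3), it also satisfies (R) with $g_\pm=r$. The solution $h_+$ from Theorem C for $K^*$ has $h_+(s,y)-h_+(-s,y)>0$ for large $s$. So the odd extension of non-zero, non-negative data supported in that region has a non-zero moment against $h_+$. Formula (1.1) gives the bound $ct^{-3/4}$. ∎
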